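\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GA}{GA}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Periods of the \'{A}lvarez class]{Local integrality and realization of the periods of the \'{A}lvarez class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponentials of the periods of the \'{A}lvarez class of a Riemannian foliation on a closed manifold form a group $P$ of positive real numbers. We show that if the structural Lie algebra is solvable and $P$ is nontrivial, then at every non-archimedean place $P$ has integral elements on both sides of $1$. In the other direction, every finitely generated group with such elements at every rational prime occurs. It follows that the groups which occur for solvable unimodular structural algebras are exactly the finitely generated groups of positive algebraic units. It also follows that a finitely generated group of positive rational numbers occurs for a solvable structural algebra if and only if it is not infinite cyclic.
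\end{abstract}

\maketitle

\section{Introduction}

A Riemannian foliation $\mathcal{F}$ on a closed connected manifold $M$ is called minimizable when some Riemannian metric makes all its leaves minimal. \'{A}lvarez L\'{o}pez \cite{Alvarez} showed that the only obstruction is a class $\xi(\mathcal{F}) \in H^{1}(M;\mathbb{R})$, the \'{A}lvarez class. We call
\begin{equation}
P(\mathcal{F}) = \Big\{ \exp \int_{l} \xi(\mathcal{F}) \ \Big| \ l \in \pi_{1}M \Big\} \subset \mathbb{R}_{>0}
\end{equation}
the multiplier group of $\mathcal{F}$. Nozawa \cite{Nozawa} proved that $P(\mathcal{F})$ consists of algebraic integers, and hence of algebraic units, if the Lie foliation which Molino's theory attaches to $\mathcal{F}$ has polycyclic holonomy. Flamencourt \cite{Flamencourt} obtained a similar conclusion for the similarity ratios of locally conformally product structures. In the solvable Lie foliations of Meigniez \cite{Meigniez} transcendental multipliers appear, but always together with a unit different from $1$. Two questions remain. What restricts the multipliers when the holonomy is not polycyclic? Must a nontrivial multiplier group contain a nontrivial unit? Both belong to Haefliger's problem of describing the holonomy groups of Lie foliations on closed manifolds (see \cite{Ghys} and \cite{Meigniez 2}). We answer the second question in the negative. For solvable structural Lie algebras we find a restriction which is sharp for rational multipliers.

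We now state the results. Our reference for Riemannian and Lie foliations is \cite{Molino}. Let $F$ be the closure of a leaf of the lift of $\mathcal{F}$ to the transverse orthonormal frame bundle. It carries a $G$-Lie foliation with dense leaves, where $G$ is simply connected, and $\Lie(G)$ is the structural Lie algebra of $\mathcal{F}$. The hypothesis of Nozawa's theorem forces this algebra to be solvable.

By a \emph{place} $v$ we mean a real-valued non-archimedean absolute value $|\cdot|_{v}$ on $\mathbb{C}$, which may be trivial on $\mathbb{Q}$. A complex number $\lambda$ is \emph{integral at $v$} if $|\lambda|_{v} \leq 1$. The numbers integral at every place are the algebraic integers. We say that $\lambda$ is \emph{integral at a prime $p$} if it is integral at all places with $|p|_{v}<1$. Equivalently, $k\lambda$ is an algebraic integer for some integer $k$ prime to $p$.

\begin{thm}\label{Theorem : Integrality}
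Let $\mathcal{F}$ be a non-minimizable Riemannian foliation with solvable structural Lie algebra on a closed connected manifold. For every place $v$, the group $P(\mathcal{F})$ contains numbers $\lambda<1<\mu$ which are integral at $v$.
\end{thm}

\begin{thm}\label{Theorem : Realization}
Let $P$ be a finitely generated subgroup of $\mathbb{R}_{>0}$. Assume that, for every prime $p$, the group $P$ contains numbers $\lambda<1<\mu$ which are integral at $p$. Then $P=P(\mathcal{F})$ for a Lie foliation $\mathcal{F}$ with solvable structural Lie algebra on a closed connected manifold.
\end{thm}

For Lie foliations modeled on the orientation preserving affine group $\GA$ of the line, Theorem \ref{Theorem : Integrality} follows from the known relations between nonsingular closed $1$-forms, the Bieri--Neumann--Strebel invariant and valuations (see \cite{BNS}, \cite{Bieri Groves} and \cite{Meigniez 2}). In general a multiplier is a product of many roots, and it cannot be controlled one root at a time (see Section \ref{Example : Roots}). The bounds of Papadima and Suciu \cite{Papadima Suciu} need a nonzero twisted homology class, whereas the relevant transverse volume form can be exact. Our main step, in Section \ref{Section : Cycles}, is to construct a compact cycle with \emph{polynomial} coefficients on which this form does not vanish. We then move the cycle by a flow until its volume is arbitrarily small at $v$.

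For Theorem \ref{Theorem : Realization}, we combine correspondences of coprime degrees into a self-map of a skeleton of a product of trees. This use of coprime degrees is in the spirit of Conner and Floyd \cite{Conner Floyd}. We obtain a closed manifold by a gluing modeled on that of Kato \cite{Kato}, and we adjust the multipliers with the foliations of Meigniez.

The two theorems give complete answers in the following cases.

\begin{cor}\label{Corollary : Unimodular}
A subgroup of $\mathbb{R}_{>0}$ is the multiplier group of a Riemannian foliation with solvable unimodular structural Lie algebra on a closed manifold if and only if it is a finitely generated group of algebraic units.
\end{cor}

\begin{cor}\label{Corollary : Rational}
A finitely generated subgroup of $\mathbb{Q}_{>0}$ is the multiplier group of a Riemannian foliation with solvable structural Lie algebra on a closed manifold if and only if it is not infinite cyclic.
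\end{cor}

\noindent Thus the group of periods of such a foliation can be $\mathbb{Z}\log 2+\mathbb{Z}\log 3$, but it cannot be $\mathbb{Z}\log 2$. We do not obtain a classification of all multiplier groups. The conditions in the two theorems can differ when several places above one prime are involved (see Section \ref{Example : Gap}), and we do not know whether Theorem \ref{Theorem : Integrality} holds without solvability.

\section{Transverse cycles of solvable Lie foliations}\label{Section : Cycles}

A $G$-Lie foliation on $M$ is given by a pointwise surjective $\Lie(G)$-valued $1$-form $\omega$ satisfying the Maurer--Cartan equation. Equivalently, it is given by a submersion $\dev \colon \widehat{M} \to G$ from a connected regular covering of $M$, equivariant for a homomorphism from the deck group to $G$. Here $G$ acts on itself by left translations. The image $\Gamma$ of the homomorphism is the holonomy group.

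In this section $G$ has the following form. Let $V$ be a finite dimensional real vector space, and let $\alpha_{1},\dots,\alpha_{d} \colon V \to \mathbb{C}$ be real linear maps with nonzero real parts, where $d \geq 1$. For $x \in V$ put $e^{x}=\diag(e^{\alpha_{1}(x)},\dots,e^{\alpha_{d}(x)})$. Let $U$ be a real form of $\mathbb{C}^{d}$ invariant under these matrices, and put
\begin{equation}\label{Equation : Group}
G=U \rtimes V, \qquad (u,x)(u',x')=(u+e^{x}u',x+x').
\end{equation}
We fix Euclidean norms on $U$ and $V$.

Let $M$ be a closed connected manifold with a $G$-Lie foliation. Let $\widehat{M}$ be the covering with deck group $\Gamma$, and write $\dev=(D_{U},D_{V})$. We put
\begin{equation}
A=\Gamma \cap U, \qquad Q=\Gamma/A \subset V, \qquad \overline{M}=A \backslash \widehat{M}.
\end{equation}
The map $D_{V}$ descends to $\overline{M}$. We fix a Riemannian metric and a triangulation with ordered vertices on $M$, and lift them to the coverings. Since $Q$ is a finitely generated abelian group, $\overline{M}$ has polynomial growth. Let $C$ be the integral simplicial chain complex of $\widehat{M}$. It consists of free $\mathbb{Z}[A]$-modules. For a subcomplex $L$ of $\overline{M}$, let $C(L) \subset C$ be the chain complex of the preimage of $L$.

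For $Y \in \Lie(G)=U \oplus V$, consider the vector field orthogonal to the leaves on which $\omega$ takes the value $Y$. Its time one map $\varphi_{Y}$ on $\widehat{M}$ commutes with $\Gamma$, moves points by at most a constant times $|Y|$, and satisfies
\begin{equation}\label{Equation : Flow}
\dev(\varphi_{Y}(x))=\dev(x)\exp Y.
\end{equation}
In particular $\dev$ is surjective. So $\Gamma$ is uniform in $G$, that is, $G=\Gamma \Sigma$ for a compact set $\Sigma$. Hence $Q$ spans $V$, and we can fix $q_{0} \in Q$ with $\re \alpha_{i}(q_{0}) \neq 0$ for all $i$.

\begin{lem}\label{Lemma : Span}
$A$ spans $U$.
\end{lem}

\begin{proof}
Let $U'$ be the span of $A$. The affine action of $\Gamma$ on $U$ induces an action of the abelian group $Q$ on $U/U'$. The element $q_{0}$ has a unique fixed point $u_{0}+U'$, which is therefore fixed by $\Gamma$. For $u \in U$, write $(u,0)=\gamma g$ with $\gamma \in \Gamma$ and $g \in \Sigma$. Then $u+g^{-1}\cdot u_{0}=\gamma \cdot u_{0}$ lies in $u_{0}+U'$. So all of $U$ lies within a bounded distance of $U'$, and $U'=U$.
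\end{proof}

The next lemma says that a translation of length $N$ can be performed inside a subcomplex with far fewer than $N$ simplices.

\begin{lem}\label{Lemma : Drift}
Let $L$ be a finite subcomplex of $\overline{M}$. There is a constant $c$ such that, for every $N \geq 3$, some finite subcomplex $L_{N} \supset L$ has the following properties.
\begin{enumerate}
\item $L_{N}$ has at most $c(\log N)^{c}$ simplices, and $|D_{V}| \leq c$ on $L_{N}$.
\item For each $u \in U$ with $|u| \leq N$, the inclusion $C(L) \to C(L_{N})$ is chain homotopic over $\mathbb{Z}[A]$ to a chain map $g_{u}$ such that $|D_{U}(x')-D_{U}(x)-u| \leq c$ whenever $x$ is a vertex of a simplex $\sigma$ and $x'$ is a vertex of a simplex occurring in $g_{u}\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
All implied constants below depend only on $L$. Split $U=U_{+}\oplus U_{-}$ according to the sign of $\re\alpha_{i}(q_{0})$. For $x \in L$ write $e^{-D_{V}(x)}u=w_{+}+w_{-}$ with $w_{\pm} \in U_{\pm}$. There is $s=O(\log N)$, independent of $x$ and $u$, such that $|e^{\mp sq_{0}}w_{\pm}| \leq 1$. In $G$ we have
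\begin{equation}
\exp(w_{\pm})=\exp(\pm sq_{0})\exp(e^{\mp sq_{0}}w_{\pm})\exp(\mp sq_{0}).
\end{equation}
Following the six corresponding flows gives a homotopy $H_{t} \colon L \to \overline{M}$ which starts at the inclusion and has tracks of length $O(\log N)$. By \eqref{Equation : Flow}, the lift of $H_{1}$ preserves $D_{V}$ and adds $u$ to $D_{U}$.

Now replace $H_{t}(x)$ by $\varphi_{Y}(H_{t}(x))$, where $Y=D_{V}(x)-D_{V}(H_{t}(x))$. This does not change $H_{0}$ or $H_{1}$. The new homotopy keeps $D_{V}$ constant and stays within distance $O(\log N)$ of $L$. Let $L_{N}$ be the union of the closed simplices which meet the part of this neighborhood of $L$ where $|D_{V}| \leq \max_{L}|D_{V}|$. Polynomial growth gives (1). Since $D_{V}$ is bounded on $L_{N}$ independently of $N$, so is the oscillation of $D_{U}$ on each simplex above $L_{N}$. A subdivision of $L$ followed by a simplicial approximation of $H_{1}$ therefore gives the map $g_{u}$ of (2).
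\end{proof}

Let $\mathcal{O}$ be the ring of germs of holomorphic functions of $t=(t_{1},\dots,t_{d})$ at $0 \in \mathbb{C}^{d}$, and let $\mathfrak{m}$ be its maximal ideal. Put $e_{t}(a)=\exp(\sum_{i} t_{i}a_{i})$ for $a \in A \subset \mathbb{C}^{d}$. Sending $a$ to the function $t \mapsto e_{t}(a)$ defines a ring homomorphism $\mathbb{C}[A] \to \mathcal{O}$. We write $\otimes_{A}$ for the tensor product over $\mathbb{Z}[A]$.

\begin{lem}\label{Lemma : Acyclic}
Let $\mathfrak{q} \neq \mathfrak{m}$ be a prime ideal of $\mathcal{O}$, and let $k(\mathfrak{q})$ be the fraction field of $\mathcal{O}/\mathfrak{q}$. Then $k(\mathfrak{q}) \otimes_{A} C$ is acyclic.
\end{lem}

\begin{proof}
Let $\mathfrak{p}$ be the preimage of $\mathfrak{q}$ in $\mathbb{C}[A]$. Put $R=\mathbb{C}[A]/\mathfrak{p}$, and let $k \subset k(\mathfrak{q})$ be the fraction field of $R$. It is enough to show that $k \otimes_{A} C$ is acyclic. Suppose that $y$ is a $j$-cycle which is not a boundary. Clearing denominators, we can assume that $y \in R \otimes_{A} C(L)$ for a finite subcomplex $L$.

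Let $\Psi$ be the set of homomorphisms $\psi \colon A \to \mathbb{C}^{*}$ whose linear extension annihilates $\mathfrak{p}$ and for which $\log|\psi|$ is the restriction of a real linear form $\eta_{\psi} \in U^{*}$. By Lemma \ref{Lemma : Span}, $\eta_{\psi}$ is unique. Polar decomposition identifies $\Psi$ with a closed subset of the product of $U^{*}$ and the compact group $\mathrm{Hom}(A,S^{1})$. We first find a nonzero $f \in R$ and a constant $c_{1}$ such that
\begin{equation}\label{Equation : Decay}
|\psi(f)| \leq c_{1}e^{-2|\eta_{\psi}|} \qquad \text{for all } \psi \in \Psi.
\end{equation}

By Lemma \ref{Lemma : Span}, we can lift the simplices of $\overline{M}$ so that $D_{U}$ is uniformly bounded on their first vertices. We use these lifts as a basis of $C$. Take $L_{N}$ and $g_{u}$ from Lemma \ref{Lemma : Drift}, and let $\ell_{N}$ be the number of simplices of $L_{N}$. Let $\partial$ be the matrix of $C_{j+1}(L_{N}) \to C_{j}(L_{N})$. For a constant $c_{2}$ independent of $N$ and $u$, the entries of $\partial$ are linear combinations of elements $a \in A$ with $|a| \leq c_{2}$, and the coordinates of $g_{u}y$ are linear combinations of elements with $|a-u| \leq c_{2}$.

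Choose columns of $\partial$ which form a basis of its column space over $k$, and append the column $y$. Since $y$ is not a boundary, the resulting matrix has a nonzero maximal minor $f \in R$. This minor does not change when $y$ is replaced by the homologous cycle $g_{u}y$. So for every $u$ with $|u| \leq N$, the same element $f$ is represented by a linear combination of elements $a$ with $|a-u| \leq c_{2}\ell_{N}$. We apply this to the $2d$ vectors obtained by multiplying an orthonormal basis of $U$ by $\pm N$. For each $\psi$, one of them satisfies $\eta_{\psi}(u) \leq -N|\eta_{\psi}|/\sqrt{d}$. Hence
\begin{equation}
|\psi(f)| \leq c_{1}\exp\big(-(N/\sqrt{d}-c_{2}\ell_{N})|\eta_{\psi}|\big),
\end{equation}
where $c_{1}$ depends on $N$ but not on $\psi$. Since $\ell_{N} \leq c(\log N)^{c}$, a large $N$ gives \eqref{Equation : Decay}.

We now contradict \eqref{Equation : Decay} by the maximum principle. For $\psi \in \Psi$, consider the analytic set
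\begin{equation}
S_{\psi}=\{ t \in \mathbb{C}^{d} \ | \ \psi e_{t} \text{ annihilates } \mathfrak{p} \}.
\end{equation}
Note that $\psi e_{t} \in \Psi$ for $t \in S_{\psi}$. Let $\Psi'$ be the set of $\psi \in \Psi$ such that $0$ is not an isolated point of $S_{\psi}$. This set is closed. Indeed, if $0$ is isolated in $S_{\psi}$, then finitely many of the defining equations have no common zero on some small sphere. This persists for $\psi'$ near $\psi$. The part of $S_{\psi'}$ inside the sphere is then a compact analytic set, so it is finite.

The zero set of $\mathfrak{q}$ is an irreducible germ of positive dimension. The elements of $\mathfrak{p}$ vanish on an irreducible representative of this germ, and by the Nullstellensatz $f$ does not vanish identically on it. So $\Psi'$ contains a point $e_{t}$ with $e_{t}(f) \neq 0$. By \eqref{Equation : Decay}, the upper semicontinuous function
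\begin{equation}\label{Equation : Subharmonic}
\psi \longmapsto \log|\psi(f)|+\sqrt{1+|\eta_{\psi}|^{2}}
\end{equation}
attains a finite maximum on $\Psi'$, say at $\psi$. Take a nonconstant holomorphic disc $\zeta \mapsto t(\zeta)$ in $S_{\psi}$ with $t(0)=0$. The points $\psi e_{t(\zeta)}$ belong to $\Psi'$. Along the disc, the first term of \eqref{Equation : Subharmonic} is harmonic near $0$. The second term is a function with positive definite Hessian, evaluated on the real part of a nonconstant holomorphic map to $U^{*}\otimes\mathbb{C}$. Its Laplacian is therefore nonnegative, and positive wherever $t'(\zeta) \neq 0$. So the sum is subharmonic, is not constant near $0$, and has a maximum at $0$. This is impossible.
\end{proof}

Let $\Pol$ be the space of polynomials in the coordinates $b=(b_{1},\dots,b_{d})$ of $\mathbb{C}^{d}$. We let $a \in A$ act on it by $f(b) \mapsto f(b+a)$. For $f \in \Pol$ and $p_{0},\dots,p_{d} \in \mathbb{C}^{d}$, put
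\begin{equation}
I(f;p_{0},\dots,p_{d})=\int_{[p_{0},\dots,p_{d}]} f\, db_{1}\wedge\dots\wedge db_{d},
\end{equation}
where the integral is taken over the affine simplex. For a $d$-simplex $\sigma$ of $\widehat{M}$, let $D_{U}\sigma$ be the tuple of the values of $D_{U}$ at its vertices. By Stokes' theorem, $f \otimes \sigma \mapsto I(f;D_{U}\sigma)$ is a cocycle on $\Pol \otimes_{A} C$.

\begin{prop}\label{Proposition : Cycle}
There is a $d$-cycle $\sum_{\sigma} f_{\sigma} \otimes \sigma$ in $\Pol \otimes_{A} C$ such that $\sum_{\sigma} I(f_{\sigma};D_{U}\sigma) \neq 0$.
\end{prop}

\begin{proof}
A complex $C'$ of free modules over a Noetherian ring is acyclic if it is acyclic over the residue field of every prime ideal. To see this, suppose that $J$ is maximal among the ideals for which $C'/JC'$ is not acyclic. A prime filtration shows that $J$ is prime. By maximality every element outside $J$ acts bijectively on $H_{*}(C'/JC')$. So this nonzero module is the homology over the residue field of $J$.

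Consequently, by Lemma \ref{Lemma : Acyclic}, $\mathcal{O} \otimes_{A} C$ becomes acyclic when any $t_{i}$ is inverted. Consider the exact \v{C}ech complex
\begin{equation}
0 \to \mathcal{O} \to \bigoplus_{i} \mathcal{O}[t_{i}^{-1}] \to \cdots \to \mathcal{O}[(t_{1}\cdots t_{d})^{-1}] \to \Pol \to 0.
\end{equation}
The last map sends $\prod_{i} t_{i}^{-n_{i}-1}$ to $\prod_{i} b_{i}^{n_{i}}/n_{i}!$ when all $n_{i} \geq 0$, and kills the other monomials. Thus $t_{i}$ acts on $\Pol$ as $\partial/\partial b_{i}$, and $A$ acts by translations as above. After tensoring with $C$, the connecting homomorphisms give an isomorphism
\begin{equation}\label{Equation : Connecting}
H_{d}(\Pol \otimes_{A} C) \cong H_{0}(\mathcal{O} \otimes_{A} C).
\end{equation}

Let $E$ be the standard complex with $E_{j}=\mathbb{Z}[U^{j+1}]$, which is a free resolution of $\mathbb{Z}$ over $\mathbb{Z}[A]$. The homology of $\mathcal{O} \otimes_{A} E$ is annihilated by the functions $e_{t}(a)-1$, and these generate $\mathfrak{m}$ by Lemma \ref{Lemma : Span}. So \eqref{Equation : Connecting} also holds with $E$ in place of $C$. Evaluating $D_{U}$ on vertices gives a chain map $C \to E$, which is an isomorphism on $H_{0}$ because $\widehat{M}$ is connected. By naturality, $H_{d}(\Pol \otimes_{A} C) \to H_{d}(\Pol \otimes_{A} E)$ is an isomorphism.

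It remains to see that $I$ is nonzero on $H_{d}(\Pol \otimes_{A} E)$. Take the parallelepiped spanned by $d$ linearly independent elements of $A$, with its standard triangulation and the constant coefficient $1$. This is a cycle, and the value of $I$ on it is the determinant of those elements.
\end{proof}

\section{Proof of Theorem \ref{Theorem : Integrality}}

We first keep the setting of Section \ref{Section : Cycles}.

\begin{prop}\label{Proposition : Roots}
Let $v$ be a place, let $n_{1},\dots,n_{d}$ be nonnegative real numbers, and let $\chi \in V^{*}$. If
\begin{equation}\label{Equation : Roots}
\sum_{i=1}^{d} n_{i}\log|e^{\alpha_{i}(q)}|_{v}=-\chi(q) \qquad \text{for all } q \in Q,
\end{equation}
then $\chi=0$.
\end{prop}

\begin{proof}
Suppose that $\chi \neq 0$. Since $Q$ spans $V$, the number $n=\sum_{i} n_{i}$ is positive. Let $z=\sum_{\sigma} f_{\sigma} \otimes \sigma$ be the finite sum of Proposition \ref{Proposition : Cycle}. It is already a cycle in $\Pol \otimes_{A_{0}} C$ for some finitely generated subgroup $A_{0}$ of $A$. Put $B=\{ s \in \mathbb{C} \ | \ |s|_{v} \leq \varrho \}$, which is an additive group. We take $\varrho$ so large that $B^{d}$ contains $A_{0}$ and the points $D_{U}\sigma$ for the simplices $\sigma$ in $z$.

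Choose a representative of each coset of $B$ in $\mathbb{C}$, taking $0$ for $B$ itself. Subtracting the representative defines a map $r \colon \mathbb{C} \to B$ which is the identity on $B$ and satisfies
\begin{equation}\label{Equation : Retraction}
r(s+s')=r(s)+s' \ \ (s' \in B), \qquad |r(s)-r(s')|_{v} \leq |s-s'|_{v} \ \ (s,s' \in \mathbb{C}).
\end{equation}
We apply $r$ coordinatewise. Then $I'(f \otimes \sigma)=I(f;rD_{U}\sigma)$ is a cocycle on $\Pol \otimes_{A_{0}} C$, and $I'(z) \neq 0$.

For fixed $f$, the number $I(f;p_{0},\dots,p_{d})$ is the product of $\det(p_{1}-p_{0},\dots,p_{d}-p_{0})$ and a polynomial in the coordinates of the $p_{j}$. This polynomial is bounded for $|\cdot|_{v}$ when all $p_{j}$ lie in $B^{d}$. Write a $d$-simplex of $\widehat{M}$ as $\gamma\sigma_{0}$, where $\gamma=(u,q) \in \Gamma$ and $\sigma_{0}$ belongs to a fixed finite set. The differences of the $i$-th coordinates of the points $D_{U}(\gamma\sigma_{0})$ are $e^{\alpha_{i}(q)}$ times numbers in a fixed finite set. By \eqref{Equation : Retraction}, the $i$-th row of the determinant for $rD_{U}(\gamma\sigma_{0})$ is bounded at $v$ both by $\varrho$ and by a constant times $|e^{\alpha_{i}(q)}|_{v}$. So there is a constant $c$ such that, for the finitely many $f_{\sigma}$,
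\begin{equation}\label{Equation : Estimate}
|I'(f_{\sigma} \otimes \gamma\sigma_{0})|_{v} \leq c\min_{i}|e^{\alpha_{i}(q)}|_{v} \leq c\,e^{-\chi(q)/n}.
\end{equation}

For $Y \in V$, subdivision and simplicial approximation of $\varphi_{Y}$ on $M$ give a chain map $T_{Y} \colon C \to C$ which is chain homotopic to the identity over $\mathbb{Z}[\Gamma]$. By \eqref{Equation : Flow}, for each $\sigma$ in $z$ the chain $T_{Y}\sigma$ is an integral combination of simplices $\gamma\sigma_{0}$ with $\chi(q) \geq \chi(Y)-c'$, where $c'$ is independent of $Y$. The ultrametric inequality and \eqref{Equation : Estimate} give
\begin{equation}
|I'(z)|_{v}=\Big|\sum_{\sigma} I'(f_{\sigma} \otimes T_{Y}\sigma)\Big|_{v} \leq c\,e^{-(\chi(Y)-c')/n}.
\end{equation}
Letting $\chi(Y)$ tend to infinity, we get $I'(z)=0$, a contradiction.
\end{proof}

\begin{prop}\label{Proposition : Lie}
Let $G$ be a simply connected solvable Lie group, and let $\Gamma$ be the holonomy group of a $G$-Lie foliation on a closed connected manifold. If $P=\det\Ad(\Gamma)$ is nontrivial, then for every place $v$ it contains numbers $\lambda<1<\mu$ which are integral at $v$.
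\end{prop}

\begin{proof}
Put $\mathfrak{g}=\Lie(G)$, $\mathfrak{n}=[\mathfrak{g},\mathfrak{g}]$ and $V=\mathfrak{g}/\mathfrak{n}$. Let $\alpha_{1},\dots,\alpha_{d}$ be the distinct complex weights of $V$ on $\mathfrak{n}/[\mathfrak{n},\mathfrak{n}]$ with nonzero real parts. Since $\mathfrak{n}$ is nilpotent, every weight on $\mathfrak{n}$ is a sum of weights on $\mathfrak{n}/[\mathfrak{n},\mathfrak{n}]$. When we add $\tr\ad$ to its complex conjugate, the purely imaginary weights cancel. Hence
\begin{equation}\label{Equation : Trace}
2\tr\ad=\sum_{i=1}^{d} n_{i}\alpha_{i}
\end{equation}
with integers $n_{i} \geq 0$. As $P$ is nontrivial, $\tr\ad \neq 0$ and $d \geq 1$.

Choose an eigenfunctional on $\mathfrak{n}/[\mathfrak{n},\mathfrak{n}]$ for each $\alpha_{i}$, compatibly with complex conjugation. Together they map $\mathfrak{n}$ onto a real form $U$ of $\mathbb{C}^{d}$. The kernel is an ideal of $\mathfrak{g}$, and the quotient of $\mathfrak{g}$ by it is an extension of $V$ by $U$. This extension splits, because the centralizer of an element on which no $\alpha_{i}$ vanishes is a complement to $U$. So $G$ maps onto a group of the form \eqref{Equation : Group}, and composing $\dev$ with this map puts us in the setting of Section \ref{Section : Cycles}.

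Suppose that $|\mu|_{v}>1$ for all $\mu>1$ in $P$. The homomorphisms $\log$ and $\log|\cdot|_{v}$ are linear forms on the lattice $P$, and the second is positive wherever the first is. Every nonempty open cone contains a lattice point, so $\log|\mu|_{v}=\kappa\log\mu$ on $P$ for some $\kappa>0$. By \eqref{Equation : Trace}, equation \eqref{Equation : Roots} then holds with $\chi=-2\kappa\tr\ad \neq 0$. This contradicts Proposition \ref{Proposition : Roots}. The existence of $\lambda$ is proved in the same way, with $\kappa<0$.
\end{proof}

We recall how multipliers are computed. By \'{A}lvarez L\'{o}pez \cite{Alvarez 2} (see also Theorem 9 of \cite{Nozawa}), $P(\mathcal{F})$ consists of the absolute values of the determinants of the holonomy of Molino's commuting sheaf. For a Lie foliation with holonomy group $\Gamma$, the holonomy of this sheaf is the adjoint action of $\Gamma$ on the Lie algebra $\mathfrak{h}$ of the closure of $\Gamma$, and $\mathfrak{h}$ is the structural Lie algebra \cite{Molino}. In that case
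\begin{equation}\label{Equation : Multipliers}
P(\mathcal{F})=\big\{ |\det(\Ad(\gamma)|_{\mathfrak{h}})| \ \big| \ \gamma \in \Gamma \big\}.
\end{equation}
For a general Riemannian foliation we use the following consequence of Proposition 6 and Lemma 7 of \cite{Nozawa}. The square appears because the orthogonal group has two components.

\begin{thm}[Nozawa \cite{Nozawa}]\label{Theorem : Nozawa}
Let $\mathcal{F}$ be a Riemannian foliation on a closed connected manifold, and let $F$ and $G$ be as in the introduction. Let $\Gamma$ be the holonomy group of $F$, and let $\dev \colon \widetilde{F} \to G$ be the developing map on the universal covering. Then $\det\Ad(\Gamma) \subset P(\mathcal{F})$. For each $\lambda \in P(\mathcal{F})$ there are a diffeomorphism $f$ of $F$, a lift $\tilde{f}$ of $f$ and an automorphism $a$ of $G$ such that $\dev\circ\tilde{f}=a\circ\dev$ and $|\det Da|=\lambda^{2}$.
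\end{thm}

\begin{prop}\label{Proposition : Units}
If the structural Lie algebra of a Riemannian foliation $\mathcal{F}$ on a closed connected manifold is solvable and unimodular, then every element of $P(\mathcal{F})$ is an algebraic unit.
\end{prop}

\begin{proof}
Let $\lambda \neq 1$ be in $P(\mathcal{F})$, and take $f$, $\tilde{f}$ and $a$ from Theorem \ref{Theorem : Nozawa}. The Zariski closure of $\langle a \rangle$ in the real algebraic group $\Aut(G)$ is abelian and has finitely many components. So some power $a^{k}$ with $k \geq 1$ is the time one map of a one-parameter subgroup of $\Aut(G)$. Let $G \rtimes \mathbb{R}$ be the corresponding solvable group.

The map $(x,t) \mapsto (\dev(x),t)$ from $\widetilde{F}\times\mathbb{R}$ to $G\rtimes\mathbb{R}$ intertwines $(x,t) \mapsto (\tilde{f}^{k}(x),t+1)$ with left translation by $(e,1)$. It therefore defines a Lie foliation on the mapping torus of $f^{k}$, with holonomy group generated by $\Gamma$ and $(e,1)$. Since $G$ is unimodular, the image of this group under $\det\Ad$ is generated by $\lambda^{2k}$. By Proposition \ref{Proposition : Lie}, at each place some positive power and some negative power of $\lambda$ are integral. Hence $|\lambda|_{v}=1$ for all $v$.
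\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Theorem : Integrality}]
Since $\mathcal{F}$ is not minimizable, $P(\mathcal{F})$ is nontrivial \cite{Alvarez}. If $G$ is unimodular, we apply Proposition \ref{Proposition : Units}. Otherwise $\det\Ad(\Gamma)$ is nontrivial because $\Gamma$ is dense in $G$. It is contained in $P(\mathcal{F})$, and we apply Proposition \ref{Proposition : Lie} to $F$.
\end{proof}

\section{Lie foliations from leafwise self-maps}

The following proposition lets us work with finite cell complexes instead of manifolds.

\begin{prop}\label{Proposition : Closing}
Let $\widehat{X}$ be a connected regular covering of a finite cell complex $X$, with deck group $\Pi$. Let $\rho$ be a homomorphism from $\Pi$ to a simply connected Lie group $G$. Assume that there is a continuous equivariant map $S \colon \widehat{X}\times G \to \widehat{X}$ such that the self-map $[x,g] \mapsto [S(x,g),g]$ of $\Pi\backslash(\widehat{X}\times G)$ has relatively compact image. Then there are a closed manifold $M$, a connected regular covering $\widehat{M}$ of $M$ with deck group $\Pi$, and a $\rho$-equivariant submersion $\widehat{M} \to G$.
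\end{prop}

\begin{proof}
Let $\Omega$ be an open subset of a Euclidean space which is homotopy equivalent to $X$. Let $\widehat{\Omega}$ be its covering with deck group $\Pi$, and put $W=\Pi\backslash(\widehat{\Omega}\times G)$. The left invariant Maurer--Cartan form of $G$ induces a form $\omega$ on $W$. The bundle $\ker\omega$ is trivial, and its leaves are locally Euclidean.

We transport $S$ to $\widehat{\Omega}$ by a homotopy equivalence and a homotopy inverse, and then approximate the induced map $W \to \Omega$ uniformly by a smooth one. This gives a smooth map $f \colon W \to W$ with relatively compact image, which lifts to an equivariant map preserving the projection to $G$. Choose a compact connected submanifold $B \subset W$ of codimension zero such that $\pi_{1}B \to \Pi$ is surjective and the interior of $B$ contains the closure of $f(W)$.

Choose $l>\dim W$ and an embedding $e$ of $W$ in the open ball of radius $1/2$ in $\mathbb{R}^{l}$. We also write $\omega$ for the pullback of $\omega$ to $W\times\mathbb{R}^{l}$. The embedding $j=(f,e) \colon W \to W\times\mathbb{R}^{l}$ satisfies $j^{*}\omega=\omega$. So a complement $\nu$ of $dj(\ker\omega)$ in $j^{*}\ker\omega$ is a normal bundle of $j$. It is stably trivial and has rank $l>\dim W$, so it is trivial.

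Let $D^{l}$ be the closed unit ball and put $B'=B\times D^{l}$. Following short straight segments in the leaves in the directions of $\nu$, we extend $j$ to a codimension zero embedding $J$ of a neighborhood of $B'$ in
\begin{equation}
(\operatorname{int}B)\times\{ y \in \mathbb{R}^{l} \ | \ |y|<1/2 \}.
\end{equation}
Like $f$, it lifts to an equivariant map preserving the projection to $G$.

Remove the interior of $J(B')$ from $B'$, and identify each $x \in \partial B'$ with $J(x)$. Since $J$ is a diffeomorphism between neighborhoods of $\partial B'$ and $J(\partial B')$, the result is a closed smooth manifold. The $\Pi$-covering and its submersion to $G$ are compatible with the identification. Let $M$ be the component containing $B\times\{y\}$ for some $y$ with $|y|=3/4$. Its $\Pi$-covering is connected by the choice of $B$.
\end{proof}

\section{Self-maps of products of trees}\label{Section : Trees}

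Let $K \subset \mathbb{R}$ be a number field of degree $n$ with ring of integers $\mathfrak{o}$, and let $\varepsilon>1$ be a unit of $\mathfrak{o}$. The group $H=K\rtimes K_{>0}$ acts affinely on $Z=(K\otimes_{\mathbb{Q}}\mathbb{R})\times\mathbb{R}$ by
\begin{equation}
(b,\lambda)\cdot(x,\xi)=(\lambda x+b,\ \xi+\log\lambda).
\end{equation}
We call $\lambda$ the ratio of $(b,\lambda)$. The subgroup $H_{0}=\mathfrak{o}\rtimes\langle\varepsilon\rangle$ acts freely, properly and cocompactly on $Z$.

Let $\Lambda$ be a finite subset of $K_{>0}$ whose elements are all greater than $1$ or all less than $1$. We assume that the indices $N_{\lambda}=[\mathfrak{o}:\mathfrak{o}\cap\lambda\mathfrak{o}]$ have greatest common divisor $1$, and we fix integers $w_{\lambda}$ with
\begin{equation}\label{Equation : Bezout}
\sum_{\lambda\in\Lambda} w_{\lambda}N_{\lambda}=1.
\end{equation}
Put $m=2n+4$.

\begin{prop}\label{Proposition : Push}
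There are a connected regular covering $\widehat{X}$ of a finite cell complex with deck group $\Pi \supset H_{0}^{m}$, homomorphisms $\Pi \to H^{m}$ and $\chi \colon \Pi \to \mathbb{R}$, and continuous equivariant maps $\zeta \colon \widehat{X} \to Z^{m}$ and $h \colon \widehat{X} \to \mathbb{R}$, with the following properties.
\begin{enumerate}
\item On $H_{0}^{m}$ the first homomorphism is the inclusion and $\chi=0$. For $\gamma \in \Pi$, the number $e^{\chi(\gamma)}$ lies in the group generated by $\Lambda$, and the product of the $m$ ratios of $\gamma$ lies in $e^{\chi(\gamma)}\langle\varepsilon\rangle$.
\item There is a continuous equivariant map $\tau \colon \widehat{X}\times Z^{m} \to \widehat{X}$ such that $\zeta(\tau(x,z))=z$ and $h(\tau(x,z))-h(x)$ is bounded.
\item There is an equivariant homotopy $\Theta_{t} \colon \widehat{X} \to \widehat{X}$ with $\Theta_{0}=\id$ such that $h\circ\Theta_{1} \geq h+1$ if $\Lambda \subset (1,\infty)$, and $h\circ\Theta_{1} \leq h-1$ if $\Lambda \subset (0,1)$.
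\end{enumerate}
\end{prop}

We treat the case $\Lambda \subset (1,\infty)$. In the other case, the same arguments apply to $-h$.

Let $\pi$ be the HNN extension of $H_{0}$ with stable letters $t_{\lambda}$ for $\lambda \in \Lambda$, and relations $t_{\lambda}gt_{\lambda}^{-1}=\lambda g\lambda^{-1}$ for $g \in H_{0}\cap\lambda^{-1}H_{0}\lambda$. Sending $t_{\lambda}$ to $(0,\lambda)$ extends the inclusion of $H_{0}$ to a homomorphism $\pi \to H$. Define $\chi \colon \pi \to \mathbb{R}$ by $\chi(H_{0})=0$ and $\chi(t_{\lambda})=\log\lambda$.

Let $\mathcal{T}$ be the Bass--Serre tree of $\pi$, and let $o$ be the vertex with stabilizer $H_{0}$. We orient the edges in the orbit of $[o,t_{\lambda}o]$ accordingly, and say that they have type $\lambda$. The tree is locally finite, and exactly $N_{\lambda}$ edges of type $\lambda$ start at each vertex. The action of $\pi$ on $\mathcal{T}\times Z$ is free, proper and cocompact. There is a $\chi$-equivariant height function on $\mathcal{T}$ which is affine on edges and increases by $\log\lambda$ along each edge of type $\lambda$. Let $h$ be the sum of the heights on the cube complex $\mathcal{T}^{m}$, and extend $\chi$ to $\pi^{m}$ by summation as well.

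Let $Y$ be the $(m-1)$-skeleton of $\mathcal{T}^{m}$. For $a \in \mathbb{R}$, let $Y_{a}$ be the union of the cubes of $Y$ on which $h \geq a$. Put $\delta=\min_{\lambda \in \Lambda}\log\lambda>0$.

\begin{lem}\label{Lemma : Connected}
$Y$ and every $Y_{a}$ are simply connected.
\end{lem}

\begin{proof}
This is the Morse argument of Bestvina and Brady \cite{Bestvina Brady}. Let $T_{a}$ be the union of all cubes of $\mathcal{T}^{m}$ on which $h \geq a$. The complex $T_{a-\delta}$ is obtained from $T_{a}$ by attaching cones over the ascending links of the vertices with height in $[a-\delta,a)$. Each such link is a join of $m \geq 3$ nonempty finite sets, so it is simply connected. Hence $T_{a}$ has the same $\pi_{0}$ and $\pi_{1}$ as the contractible complex $\mathcal{T}^{m}$. Passing to the $(m-1)$-skeleton does not change them.
\end{proof}

\begin{lem}\label{Lemma : Nilpotent}
There is a continuous $\pi^{m}$-equivariant map $\Phi \colon Y\times Z^{m} \to Y$ such that $\Phi(Y_{a}\times Z^{m}) \subset Y_{a}$ for every $a$, and every element of $H_{*}(Y,Y_{a})$ is annihilated by a power of $\Phi(\cdot,z)_{*}$.
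\end{lem}

\begin{proof}
We first work with cellular chains. For an edge $e$ of type $\lambda$, put $w_{e}=w_{\lambda}$, and let $e^{+}$ be its terminal vertex. Define $s \colon C_{0}(\mathcal{T}) \to C_{1}(\mathcal{T})$ by $s(x)=\sum_{e} w_{e}e$, where $e$ runs over the edges starting at $x$, and let $s$ be zero on $C_{1}(\mathcal{T})$. Put $\theta=1+\partial s+s\partial$. By \eqref{Equation : Bezout}, for a vertex $x$ we have
\begin{equation}
\theta(x)=\sum_{e} w_{e}e^{+}.
\end{equation}
So $\theta$ raises the height of a vertex by at least $\delta$. It does not lower the minimal height of an edge.

Let $s_{i}$ be the operator $s$ in the $i$-th factor of $C_{*}(\mathcal{T}^{m})=C_{*}(\mathcal{T})^{\otimes m}$, with the usual sign. Then $\theta_{i}=1+\partial s_{i}+s_{i}\partial$ is $\theta$ in the $i$-th factor. Every cube of $Y$ has a vertex among its factors. So the chain map $\theta_{1}\cdots\theta_{m}$ sends $C_{*}(Y_{a})$ into $C_{*}(Y_{a+\delta})$ for every $a$, and each element of $H_{*}(Y,Y_{a})$ is annihilated by one of its powers.

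Let $\theta_{i}'$ be the chain map of $C_{*}(Y)$ which is the identity in degrees less than $m-1$ and is $1+\partial s_{i}$ in degree $m-1$. The restriction of $s_{i}$ to degrees less than $m-1$ is a chain homotopy between $\theta_{i}$ and $\theta_{i}'$ which preserves every $C_{*}(Y_{a})$. It therefore suffices to construct equivariant maps $\Phi_{i} \colon Y\times Z^{m} \to Y$ which preserve every $Y_{a}$ and induce $\theta_{i}'$ for fixed $z$. We then put $\Phi(\cdot,z)=\Phi_{1}(\cdot,z)\circ\cdots\circ\Phi_{m}(\cdot,z)$.

We use the Pontryagin--Thom description of the transfer. Let $\mathcal{E}$ be the set of edges of $\mathcal{T}$. The quotient $\pi\backslash(\mathcal{E}\times Z)$ is a closed manifold of dimension $n+1$. As $m-1=2(n+1)+1$, it has an embedding $\beta$ in $(0,1)^{m-1}$. Vertex stabilizers act freely on $Z$, so $\beta[e,z] \neq \beta[e',z]$ when $e$ and $e'$ are different edges with the same initial vertex. By compactness, there is $r>0$ such that the closed balls of radius $r$ about these points are always disjoint and contained in $(0,1)^{m-1}$.

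Regard $[0,1]^{m-1}$ as the face $\{0\}\times[0,1]^{m-1}$ of the sphere $\partial[0,1]^{m}$. For each integer $w$ and each $y \in (r,1-r)^{m-1}$, choose a map $\phi_{y,w}$ from the ball of radius $r$ about $y$ to this sphere. We require that it agree with the inclusion on the boundary of the ball, and that its difference from the inclusion have degree $w$. Since the set of centers is convex, we can make $\phi_{y,w}$ depend continuously on $y$.

Fix $z=(z_{1},\dots,z_{m})$. Let $\sigma$ be an $(m-1)$-cube of $Y$ whose $i$-th factor is a vertex $x$, and let $\sigma'$ be the product of its other factors. The orientations of the edges identify $\sigma'$ with $[0,1]^{m-1}$. For each edge $e$ starting at $x$, we define $\Phi_{i}(\cdot,z)$ on the ball of radius $r$ about $\beta[e,z_{i}]$ in $\sigma$ to be $\phi_{\beta[e,z_{i}],\pm w_{e}}$, with values in $\partial(e\times\sigma') \subset Y$. Outside all these balls, $\Phi_{i}(\cdot,z)$ is the identity. We choose the sign, which depends only on $i$, so that the induced chain map sends $\sigma$ to $\sigma+\partial s_{i}\sigma$. On the other $(m-1)$-cubes $s_{i}$ vanishes, so this chain map is $\theta_{i}'$.

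The map $\Phi_{i}$ is equivariant, because $\pi$ preserves the types and orientations of edges and $\beta[\gamma e,\gamma z_{i}]=\beta[e,z_{i}]$. It preserves $Y_{a}$, because $e\times\sigma'$ and $\sigma$ have the same lowest vertex.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Proposition : Push}]
Let $\widehat{X}$ be the mapping telescope
\begin{equation}
\widehat{X}=(Y\times Z^{m}\times[0,1]\times\mathbb{Z})\big/\big((y,z,1,j)\sim(\Phi(y,z),z,0,j+1)\big).
\end{equation}
The group $\Pi=\pi^{m}\times\mathbb{Z}$ acts on it freely and properly. The quotient $X$ is the mapping torus of a self-map of $\pi^{m}\backslash(Y\times Z^{m})$, so it is a finite cell complex. We extend $\pi^{m} \to H^{m}$ and $\chi$ trivially over the factor $\mathbb{Z}$, and put
\begin{equation}
\zeta(y,z,t,j)=z, \qquad h(y,z,t,j)=(1-t)h(y)+t\,h(\Phi(y,z)).
\end{equation}
Property (1) is checked on generators.

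For (2), define
\begin{equation}
\tau((y,z,t,j),z')=
\begin{cases}
(y,z',2t,j) & \text{if } t \leq 1/2, \\
\big(\Phi(y,(2-2t)z'+(2t-1)z),\,z',\,0,\,j+1\big) & \text{if } t \geq 1/2.
\end{cases}
\end{equation}
This respects the identifications, and it is equivariant because the action on $Z^{m}$ is affine. It changes $h$ by a bounded amount, since $h(\Phi(y,z))-h(y)$ is bounded by cocompactness.

For (3), let $\widehat{X}_{a}$ be the telescope formed with $Y_{a}$ in place of $Y$. Both telescopes are simply connected by Lemma \ref{Lemma : Connected}. The group $H_{*}(\widehat{X},\widehat{X}_{a})$ is the direct limit of $H_{*}(Y,Y_{a})$ under $\Phi(\cdot,z)_{*}$, so it vanishes by Lemma \ref{Lemma : Nilpotent}. By the Hurewicz theorem, all homotopy groups of the pair vanish. Moreover $\{h \geq a+c\} \subset \widehat{X}_{a} \subset \{h \geq a\}$ for a constant $c$ independent of $a$. Hence any disc in $\widehat{X}$ with boundary in $\{h \geq a+c\}$ is homotopic, relative to its boundary, to a disc in $\{h \geq a\}$.

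We construct $\Theta_{t}$ over the cells of $X$ in the order of attachment. At each step we work on one lift of the cell and extend equivariantly. Let $c'$ bound the oscillation of $h$ on the lifted cells. Suppose that $h\circ\Theta_{1} \geq h+b$ on the cells already treated. The next cell, together with the homotopy of its boundary, is a disc to which the previous paragraph applies. So the homotopy extends over this cell with $h\circ\Theta_{1} \geq h+b-c-c'$. There are only finitely many cells, so starting with a large $b$ proves (3).
\end{proof}

\section{Proof of Theorem \ref{Theorem : Realization}}

We write $\GA=\mathbb{R}\rtimes\mathbb{R}$ with product $(b,\xi)(b',\xi')=(b+e^{\xi}b',\xi+\xi')$. The ratio $e^{\xi}$ of an element $(b,\xi)$ equals $\det\Ad(b,\xi)$. We need the following case of a theorem of Meigniez.

\begin{thm}[Meigniez \cite{Meigniez}]\label{Theorem : Meigniez}
A finitely generated subgroup of $\GA$ which contains a uniform polycyclic subgroup is the holonomy group of a $\GA$-Lie foliation on a closed connected manifold.
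\end{thm}

Let $P$ be as in Theorem \ref{Theorem : Realization}. An algebraic number is integral at all but finitely many primes. So there are finite sets of algebraic numbers $\Lambda_{+} \subset P\cap(1,\infty)$ and $\Lambda_{-} \subset P\cap(0,1)$ such that, for every prime $p$, each of them contains an element whose inverse is integral at $p$. The fundamental units of the fields $\mathbb{Q}(\sqrt{p})$ are multiplicatively independent, and $P$ has finite rank. So there is a real quadratic unit $\varepsilon>1$ with $\langle\varepsilon\rangle\cap P=\{1\}$.

Let $K$ be the field generated by $\varepsilon$, $\Lambda_{+}$ and $\Lambda_{-}$. If $\lambda^{-1}$ is integral at $p$, then $k\mathfrak{o} \subset \lambda\mathfrak{o}$ for some $k$ prime to $p$, so $p$ does not divide $N_{\lambda}$. Hence Proposition \ref{Proposition : Push} applies to both $\Lambda_{+}$ and $\Lambda_{-}$. We mark the resulting objects with $+$ and $-$, and put
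\begin{equation}
\widehat{X}=\widehat{X}_{+}\times\widehat{X}_{-}, \quad \Pi=\Pi_{+}\times\Pi_{-}, \quad h=h_{+}+h_{-}, \quad \chi=\chi_{+}+\chi_{-}.
\end{equation}
Let $\zeta$ and $\tau$ be the product maps.

The inclusion $K \subset \mathbb{R}$ splits the algebra $K\otimes_{\mathbb{Q}}\mathbb{R}$ as $\mathbb{R}\times K'$. So $Z=\GA\times K'$, where $H$ acts diagonally and acts on $\GA$ by left translations. Write $\zeta=(\zeta_{1},\zeta_{2})$ with $\zeta_{1} \in \GA^{2m}$ and $\zeta_{2} \in (K')^{2m}$. The homomorphism $\Pi \to H^{2m} \subset \GA^{2m}$ and $\chi$ together define
\begin{equation}
\rho \colon \Pi \longrightarrow G'=\GA^{2m}\times\mathbb{R},
\end{equation}
and the map $D=(\zeta_{1},h) \colon \widehat{X} \to G'$ is $\rho$-equivariant.

We verify the hypothesis of Proposition \ref{Proposition : Closing}. For an integer $j \geq 0$ and $0 \leq t \leq 1$, put
\begin{equation}
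\Theta_{j+t}=\big(\Theta^{+}_{t}\circ(\Theta^{+}_{1})^{j}\big)\times\id, \qquad \Theta_{-j-t}=\id\times\big(\Theta^{-}_{t}\circ(\Theta^{-}_{1})^{j}\big).
\end{equation}
For $x \in \widehat{X}$, the sequence $h(\Theta_{j}x)$, $j \in \mathbb{Z}$, increases by at least $1$ at each step. Let $r \mapsto s(x,r)$ be the inverse of its piecewise linear interpolation. The function $s$ is continuous and $\Pi$-invariant, and $h(\Theta_{s(x,r)}x)-r$ is bounded by cocompactness. Define an equivariant map
\begin{equation}
S(x,(g,r))=\tau\big(\Theta_{s(x,r)}x,\ (g,\zeta_{2}(x))\big), \qquad (g,r) \in G'.
\end{equation}
By Proposition \ref{Proposition : Push} (2), $D(S(x,g'))^{-1}g'$ stays in a compact subset of $G'$. The map $[x,g'] \mapsto ([x],D(x)^{-1}g')$ is a homeomorphism from $\Pi\backslash(\widehat{X}\times G')$ onto $(\Pi\backslash\widehat{X})\times G'$. So the hypothesis holds, and we get a closed manifold $M'$ with a connected $\Pi$-covering and a $\rho$-equivariant submersion from it to $G'$.

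It remains to remove $\varepsilon$ from the multipliers and to add the rest of $P$. Write the submersion as $((b_{i},\xi_{i})_{i=1}^{2m},r)$, and let $\omega'$ be the Maurer--Cartan form on $M'$ of its $\GA^{2m}$-component. The product of the $2m$ ratios of $\gamma \in \Pi$ is $\varepsilon^{k'(\gamma)}e^{\chi(\gamma)}$, where $k' \colon \Pi \to \mathbb{Z}$ is a surjective homomorphism and $e^{\chi(\gamma)} \in P$. So the function $(\sum_{i}\xi_{i}-r)/\log\varepsilon$ descends to a map $\sigma' \colon M' \to \mathbb{R}/\mathbb{Z}$ inducing $k'$. The form $(\omega',d\sigma')$ is pointwise surjective. In particular $\sigma'$ is a fibration, and its fibers are connected because $k'$ is surjective.

Consider the subgroup of $\GA$ generated by $\mathbb{Z}[\varepsilon]\rtimes\langle\varepsilon\rangle$ and the dilations with ratios in $P$. By Theorem \ref{Theorem : Meigniez}, it is the holonomy group of a $\GA$-Lie foliation on a closed connected manifold $M''$, with Maurer--Cartan form $\omega''$. Since $\langle\varepsilon\rangle\cap P=\{1\}$, there is a homomorphism $k'' \colon \pi_{1}M'' \to \mathbb{Z}$ such that the ratio of $\gamma$ lies in $\varepsilon^{-k''(\gamma)}P$. Let $\sigma'' \colon M'' \to \mathbb{R}/\mathbb{Z}$ be a smooth map inducing $k''$, and put
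\begin{equation}
M=\{ (x',x'') \in M'\times M'' \ | \ \sigma'(x')=\sigma''(x'') \}.
\end{equation}
This is a closed connected manifold which fibers over $M''$. The form $(\omega',\omega'')$ is pointwise surjective on $M$: we first choose a vector on $M''$ with a given value of $\omega''$, and then use the surjectivity of $(\omega',d\sigma')$. So it defines a $\GA^{2m+1}$-Lie foliation $\mathcal{F}$ on $M$.

The image of $\pi_{1}M$ in $\Pi\times\pi_{1}M''$ consists of all pairs $(\gamma',\gamma'')$ with $k'(\gamma')=k''(\gamma'')$. For such a pair the powers of $\varepsilon$ cancel, so the product of all the ratios lies in $P$. The pairs with $\gamma'=1$ already give every element of $P$. The holonomy group contains the dense group of translations $\mathfrak{o}^{2m}\times\mathbb{Z}[\varepsilon] \subset \mathbb{R}^{2m+1}$. So the structural Lie algebra $\mathfrak{h}$ is a solvable algebra containing $\mathbb{R}^{2m+1}$, and $\det(\Ad(\gamma)|_{\mathfrak{h}})$ is the product of the ratios of $\gamma$. By \eqref{Equation : Multipliers}, $P(\mathcal{F})=P$. \qed

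\section{Proof of the Corollaries}

\begin{proof}[Proof of Corollary \ref{Corollary : Unimodular}]
Necessity follows from Proposition \ref{Proposition : Units} and the finite generation of $\pi_{1}M$. For sufficiency we use the usual extension of Carri\`{e}re's example \cite{Carriere}. Let $P \cong \mathbb{Z}^{r}$ be a group of positive units. Choose a number field $K \subset \mathbb{R}$ of degree at least $2$ containing $P$, with ring of integers $\mathfrak{o}$. The group $\mathfrak{o}\rtimes P$ acts freely, properly and cocompactly on $(K\otimes_{\mathbb{Q}}\mathbb{R})\times\mathbb{R}^{r}$. The inclusion $K \subset \mathbb{R}$ gives an equivariant submersion from this space to $\mathbb{R}\rtimes\mathbb{R}^{r}$, where the action of $\mathbb{R}^{r}$ on $\mathbb{R}$ extends that of $P$. The closure of the holonomy group is $\mathbb{R}\rtimes\mathbb{Z}^{r}$. So the structural Lie algebra is $\mathbb{R}$, and the multiplier group is $P$ by \eqref{Equation : Multipliers}.
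\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary : Rational}]
If the multiplier group is generated by $\lambda \neq 1$, then Theorem \ref{Theorem : Integrality} gives $|\lambda|_{v}=1$ at every place. This is impossible for a positive rational number different from $1$. The trivial group occurs by Corollary \ref{Corollary : Unimodular}. If $P \subset \mathbb{Q}_{>0}$ has rank at least $2$, then for each prime $p$ the $p$-adic valuation vanishes on some element $\lambda \neq 1$ of $P$. Both $\lambda$ and $\lambda^{-1}$ are integral at $p$, so Theorem \ref{Theorem : Realization} applies.
\end{proof}

\section{Examples}

\subsection{A foliation with periods $\log 2$ and $\log 3$}

Let $P$ be generated by $2$ and $3$. In the proof of Theorem \ref{Theorem : Realization} we can take $K=\mathbb{Q}(\sqrt{2})$, $\varepsilon=1+\sqrt{2}$, $\Lambda_{+}=\{2,3\}$ and $\Lambda_{-}=\{1/2\}$. Then $N_{2}=4$, $N_{3}=9$ and $N_{1/2}=1$, and relation \eqref{Equation : Bezout} for $\Lambda_{+}$ is $9-2\cdot 4=1$. Since $m=8$, we obtain a non-minimizable $\GA^{17}$-Lie foliation whose group of periods is $\mathbb{Z}\log 2+\mathbb{Z}\log 3$.

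Its holonomy group contains no uniform polycyclic subgroup. Indeed, the translations in such a subgroup would form a finitely generated group, which would span $\mathbb{R}^{17}$ by the proof of Lemma \ref{Lemma : Span}. All ratios of the subgroup would then be units. By uniformity, $P$ would contain a unit different from $1$, which it does not.

\subsection{An obstruction which no single root detects}\label{Example : Roots}

Let $\varepsilon=1+\sqrt{2}$, and let $Q$ be the group of diagonal matrices generated by $\diag(3,1)$, $\diag(1,3)$ and $\diag(\varepsilon,\varepsilon^{-1})$. Put
\begin{equation}
\Gamma=\mathbb{Z}[\sqrt{2},1/3]^{2}\rtimes Q \subset \GA\times\GA.
\end{equation}
This is a finitely generated uniform subgroup. By Theorem \ref{Theorem : Meigniez}, its projection to each factor is the holonomy group of a $\GA$-Lie foliation on a closed manifold. But $\det\Ad(\Gamma)$ is generated by $3$. By Proposition \ref{Proposition : Lie}, $\Gamma$ is not the holonomy group of any $(\GA\times\GA)$-Lie foliation on a closed manifold.

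\subsection{A group which remains undecided}\label{Example : Gap}

Let $P$ be generated by the prime factors $3+\sqrt{2}$ and $3-\sqrt{2}$ of $7$. On $\mathbb{Q}(\sqrt{2})$ every place has a cyclic value group, and $P$ has rank $2$. So $P$ satisfies the conclusion of Theorem \ref{Theorem : Integrality}. The elements of $P$ which are integral at the prime $7$ are the monomials with nonnegative exponents in the two generators, and none of them is less than $1$. So Theorem \ref{Theorem : Realization} does not apply. We do not know whether $P$ is a multiplier group.

\end{document}
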